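\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\S{\Sigma}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\e{\epsilon}
\def\s{\sigma}
\def\d{\partial}
\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Products of two independent random mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that two independent random mapping classes each lie in any
given coset of an elementary subgroup with probability at most $q$. We
show that their product fails to be pseudo-Anosov with probability at
most $Cq\log(2/q)$, where $C$ depends only on the surface, and that this
bound is optimal. We deduce a uniform exponential bound for random walks
whose steps need not be identically distributed.

Subject code: 37E30, 60G50, 20F65.
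\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be the mapping class group of an orientable surface $\S$ of
finite type, other than a sphere with at most four punctures or a torus
with at most one puncture. By Thurston's classification \cite{thurston},
an element of $G$ which is neither periodic nor reducible is
pseudo-Anosov. Maher \cite{maher} proved that a random walk on $G$ is
pseudo-Anosov at time $n$ with probability tending to one, provided its
support generates a non-elementary subgroup. We show that this
conclusion does not require a long product of identically distributed
steps. Two independent factors are enough, and we find the best possible
bound for the probability of failure.

A subgroup of $G$ is \emph{elementary} if it does not contain two
pseudo-Anosov elements with distinct pairs of invariant laminations. An
\emph{elementary coset} is a coset of such a subgroup. The
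\emph{concentration} of a random element $X$ of $G$ is
\[ Q(X)=\sup\{\P(X\in T)\mid T \text{ is an elementary coset}\}. \]

\begin{theorem}\label{theorem:main}
There is a constant $C$, depending only on $\S$, with the following
property. Let $0<q\le1$, and let $X$ and $Y$ be independent random
elements of $G$ with $Q(X),Q(Y)\le q$. Then
\[ \P(XY \text{ is not pseudo-Anosov})\le Cq\log(2/q). \]
Conversely, for every such $q$ there are independent $X$ and $Y$ with
$Q(X),Q(Y)\le q$ for which this probability is at least
$C^{-1}q\log(2/q)$.
\end{theorem}

Nothing else is assumed about the two distributions. For example, if no
elementary coset contains more than $m$ elements of a finite set
$A\subset G$, where $m\le|A|$, then $a^{-1}b$ is pseudo-Anosov for all
but at most $Cm|A|\log(2|A|/m)$ pairs $a,b\in A$.

Maher's theorem says more generally that the random walk is unlikely to
be conjugate to an element of bounded relative length. Equivalently, it
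is unlikely to have bounded \emph{translation length}
$\tau(g)=\min_x d(x,gx)$ on the curve graph. For this version we must
also exclude concentration on bounded sets of curves, so we write
$Q_R(X)=\sup_{x,y}\P(d(Xx,y)\le R)$.

\begin{theorem}\label{theorem:length}
There is a constant $C$, depending only on $\S$, with the following
property. Let $B\ge1$ and $0<q\le 1$, and let $X$ and $Y$ be
independent, with $Q(X)$, $Q(Y)$, $Q_{CB}(X)$ and $Q_{CB}(Y)$ all at
most $q$. Then
\[ \P(\tau(XY)\le B)\le Cq\log(2/q). \]
\end{theorem}

Cutting a random walk into two parts leads to the following result.

\begin{theorem}\label{theorem:walk}
For every $B$ there are constants $c,C>0$, depending only on $B$ and
$\S$, with the following property. Let $s_1,\ldots,s_n$ be independent
random elements of $G$ with arbitrary distributions, and let
$w_n=s_1\cdots s_n$. Then
\[ \P(\tau(w_n)\le B)\le
   C\exp\Big(-c\sum_{i=1}^n\big(1-Q(s_i)\big)\Big). \]
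\end{theorem}

This contains Maher's theorem for the surfaces we consider, as we explain
at the end of the paper.

Exponential decay was proved for walks with large image in the
symplectic group by Rivin \cite{rivin} and Kowalski \cite{kowalski}, and
for finitely supported walks by Maher \cite{maher2}; see also Sisto
\cite{sisto} and Maher and Tiozzo \cite{mt}. Using the pivoting method
of Gou\"ezel \cite{gouezel}, Choi \cite{choi} removed all moment
conditions. For bounded support, Boulanger, Mathieu, Sert and Sisto
\cite{bmss} obtained a large deviation principle for the translation
length. Ding and Yang \cite{dy} have shown that pseudo-Anosov elements
are exponentially generic in the balls of every Cayley graph. These
results concern the limit $n\to\infty$ for a fixed step distribution or
generating set, on which their constants depend. Our bounds apply to
just two factors, and are uniform over all distributions. On the other
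hand, for a fixed step distribution \cite{choi} allows $B$ to grow
linearly with $n$, which we do not prove in Theorem \ref{theorem:walk}.
The uniformity in that theorem is analogous to the anti-concentration
estimates of Becker and Breuillard \cite{bb} for linear groups.

The main argument is deterministic. Given a set $A$ of $N$ mapping
classes, we give each element a list of $O(\log N)$ elementary cosets,
in such a way that if $a^{-1}b$ is not pseudo-Anosov, then one of $a$ and
$b$ lies in a coset on the list of the other. Theorem
\ref{theorem:main} follows by applying this to a large random sample.

To make the lists, we use the fact that an element $g$ of small
translation length folds the geodesic from $u$ to $gu$ about its
midpoint. This is a form of the observation in \cite[Section 4]{maher}
that a shortest conjugating word reaches halfway along the conjugate.
Together with acylindricity, it shows that approximate knowledge of one
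long fold confines $g$ to boundedly many elementary cosets. We attach
$O(\log N)$ curves to each element of $A$, so that any two elements have
nearby attached curves on the geodesic between them. Either these curves
reveal a long fold or a long almost fixed segment of $a^{-1}b$, or they
reveal the approximate location of its invariant curves. In the second
case we use subsurface projections to find a subsurface whose image under
$a^{-1}b$ is known up to boundedly many choices.

Section \ref{section:defs} collects the results we quote. Section
\ref{section:short} contains the argument in the curve graph, and
Section \ref{section:reducible} the argument in subsurfaces. The three
theorems above are proved in Section \ref{section:random}.

\section{Preliminary definitions}\label{section:defs}

Unless we say otherwise, constants depend only on $\S$, and the value of
$C$ may change from line to line.

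A \emph{curve} is an isotopy class of essential simple closed curves. We
write $d$ for the metric on the curve graph, $o$ for a base curve, and
$[u,v]$ for a chosen geodesic. The curve graph is hyperbolic, by Masur
and Minsky \cite{mm1}. Write $(u\cdot v)$ for the Gromov product at $o$.
There is $\delta\ge1$ such that the two smallest of $(u\cdot v)$,
$(v\cdot w)$, $(u\cdot w)$ always differ by at most $\delta$. Every
geodesic triangle has a \emph{center}, a point within bounded distance of
all three sides, and two sides fellow travel from their common vertex
until they reach the center. We write $c(w,z)$ for the vertex of $[o,w]$
at distance $\lfloor(w\cdot z)\rfloor$ from $o$.

Bowditch \cite{bowditch} showed that the action of $G$ is
\emph{acylindrical}: for every $D$ there are $\ell$ and $N$ such that at
most $N$ elements move each of two points at least $\ell$ apart by at
most $D$.

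Reducible elements have $\tau\le1$, and there are finitely many conjugacy
classes of periodic elements. So there is $B_0\ge1$ such that
$\tau(g)\le B_0$ whenever $g$ is not pseudo-Anosov. The relative length
of $g$ is comparable to $d(o,go)$, up to additive and multiplicative
constants \cite{mm1}.

\subsection{Subsurface projections}

Fix a finite filling set of curves $m_0$ which contains $o$, a
representative of each orbit of multicurves, and the orbit
$\langle f\rangle o$ for a representative $f$ of each conjugacy class of
periodic elements. A \emph{cluster} is a non-empty subset of a translate
of $m_0$. In particular, multicurves are clusters.

A \emph{domain} is an isotopy class of connected essential subsurfaces,
other than pairs of pants. Annuli and $\S$ itself are allowed, and a
domain other than $\S$ is \emph{proper}. Let $\pi_W$ be the projection to
the curve graph of a domain $W$, as in \cite{mm2}. A cluster $\s$
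\emph{cuts} $W$ if $\pi_W(\s)\ne\varnothing$. Translates of $m_0$ cut
every domain. For clusters cutting $W$, let $d_W(\s,\s')$ be the diameter
of $\pi_W(\s)\cup\pi_W(\s')$.

If $\d V$ cuts $W$, then either $\d W$ cuts $V$, and the domains
\emph{overlap}, or else $V$ is strictly contained in $W$, and we say it
is \emph{nested} in $W$. In the latter case every cluster cutting $V$
cuts $W$. Chains of nested domains have bounded length, and boundedly
many domains have any given boundary.

Curves in a cluster have bounded intersection number, so the standard
facts about projections of curves hold for clusters. Namely, there is a
constant $K\ge1$ with the following properties.

\begin{itemize}
\item[(P1)] $\pi_W(\s)$ has diameter at most $K$ \cite{mm2}.
\item[(P2)] Suppose that $V$ and $W$ overlap, $\s$ cuts $V$, and
$d_V(\s,\d W)>K$. Then $\s$ cuts $W$, and $d_W(\s,\d V)\le K$. This is
Behrstock's inequality \cite{behrstock}.
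\item[(P3)] Suppose that $V$ is nested in $W$, and $d_V(\s,\s')>K$. Then
every geodesic from $\pi_W(\s)$ to $\pi_W(\s')$ has a vertex within $K$
of each point of $\pi_W(\d V)$. Hence $d_W(\s,\d V)\le d_W(\s,\s')+K$.
This is the bounded geodesic image theorem \cite{mm2}; see also
\cite{bkmm}.
\item[(P4)] Given $\s$ and $\s'$, only finitely many domains $W$ cut by
both have $d_W(\s,\s')>K$ \cite{mm2}.
\item[(P5)] For every $l$ there is $k$ such that among any $k$ distinct
clusters there are three which cut a common domain $W$, and are pairwise
more than $l$ apart in $d_W$.
\end{itemize}

The last property follows from the main theorem of Watanabe
\cite{watanabe}: given $l$, every sufficiently large set of curves
contains three whose projections to some domain are pairwise more than
$l$ apart. Apply this to the union of the clusters, with $l\ge K$. By
(P1) no cluster contains two of the three curves.

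For a set of curves $E$, let $E^\perp$ be the set of curves having
intersection number zero with every curve of $E$. It depends only on the
subsurface filled by $E$. So there is a bound $k_0$ on the number of
terms in a strictly decreasing chain of such sets. If $E$ and $Z=E^\perp$
are non-empty, then $\d Z=Z\cap Z^\perp$ is a multicurve. It is non-empty,
as it contains the boundary of the subsurface filled by $E$.

\subsection{Elementary subgroups}

We use the following facts from Ivanov \cite{ivanov} and McCarthy and
Papadopoulos \cite{mp}. For a pseudo-Anosov element $f$, the stabilizer
$E(f)$ of its pair of invariant laminations is virtually cyclic, and
contains every element commuting with a non-trivial power of $f$. An
elementary subgroup is finite, or preserves a multicurve, or lies in some
$E(f)$. Stabilizers of clusters and of proper domains are elementary.
Translates and inverses of elementary cosets are elementary cosets. Thus
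$Q(X^{-1})=Q(X)$, and $Q(XY)\le\min\{Q(X),Q(Y)\}$ for independent $X$
and $Y$.

The kernel $\Gamma$ of the action of $G$ on $H_1(\S;\mathbb Z/3)$ is
torsion free, and a subgroup of $\Gamma$ without pseudo-Anosov elements
fixes a curve. The curves fixed by $h\in\Gamma$ are those which miss its
twist annuli and pseudo-Anosov components, so they form a set $E^\perp$.
This allows us to describe elementary cosets by boundedly many elements.

\begin{lemma}\label{lemma:compress}
There are constants $k\ge3$ and $C$, and a rule assigning an elementary
coset $T(a_1,\ldots,a_k)$ to each $k$-tuple in $G$, such that every
finite subset $A$ of an elementary coset is covered by $C$ cosets
assigned to tuples in $A$.
\end{lemma}

\begin{proof}
If $a_1^{-1}a_2$ is pseudo-Anosov, let $T=a_1E(a_1^{-1}a_2)$. If the
elements $a_1^{-1}a_i$ have a common fixed curve, choose one such curve
$x$, and let $T=a_1\mathrm{Stab}(x)$. Otherwise let $T=\{a_1\}$.

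Taking $C=[G:\Gamma]$, we may assume that $A$ lies in one coset of
$\Gamma$. Choose $a_1\in A$, and let $H<\Gamma$ be the elementary
subgroup generated by $a_1^{-1}A$. If $H$ contains a pseudo-Anosov
element, then it is cyclic, and any $a_2\ne a_1$ in $A$ gives a coset
containing $A$. Otherwise $H$ fixes a curve. By the bound on chains,
some $k_0$ elements of $a_1^{-1}A$ have the same common fixed curves as
$H$, and they give a coset containing $A$.
\end{proof}

\begin{proposition}[Mangahas, Fujiwara]\label{prop:free}
There is a constant $L$ such that, if a symmetric set $S$ generates a
non-elementary subgroup, then two words of length at most $L$ in $S$
freely generate a subgroup whose non-trivial elements are pseudo-Anosov.
\end{proposition}

\begin{proof}
We may assume $S$ is finite. The subgroup $\langle S\rangle\cap\Gamma$
is generated by words of bounded length, so by
\cite[Theorem 1.1]{mangahas} some word $f$ of bounded length is
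pseudo-Anosov. Choose $s\in S\setminus E(f)$. Then $f$ and $sfs^{-1}$ are
independent. By \cite{fujiwara}, their $M$-th powers generate a subgroup
as required, where $M$ depends only on $\S$.
\end{proof}

\section{Elements of small translation length}\label{section:short}

The aim of this section is the following result.

\begin{theorem}\label{theorem:top}
There is a constant $C$ with the following property. Let $B\ge1$ and
$N\ge2$, and let $A\subset G$ have at most $N$ elements. Then each
$a\in A$ can be given a list of at most $C\log N$ elementary cosets, and
a set $L_a$ of at most $C\log N$ curves, so that whenever $a,b\in A$ and
$\tau(a^{-1}b)\le B$, one of the following holds.
\begin{enumerate}
\item One of $a$ and $b$ lies in a coset on the list of the other.
\item There are $p_a\in L_a$ and $p_b\in L_b$ with $d(p_a,p_b)\le CB$
and $d(ap_a,bp_a)\le CB$.
\end{enumerate}
Each curve in $L_a$ has the form $c(a_1^{\pm1}o,a_2^{\pm1}o)$ with
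$a_1,a_2\in A$.
\end{theorem}

Throughout the section we write $x\approx y$, and say that $x$ is
\emph{near} $y$, if $d(x,y)=O(B)$.

\subsection{Folds}

\begin{lemma}\label{lemma:fold}
Suppose $\tau(g)\le B$, and let $\gamma(t)$, $-L\le t\le L$, be a unit
speed geodesic from $u$ to $gu$.
\begin{enumerate}
\item If $gz\approx z$, then $\gamma(0)$ is near the center of the
triangle with vertices $z,u,gu$.
\item $g\gamma(-t)\approx\gamma(t)$ for $0\le t\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $d(z,u)=d(gz,gu)$, the distances from $z$ to $u$ and to $gu$ differ
by $O(B)$. This gives (1). Now choose $z$ with $d(z,gz)\le B$. By (1),
$\gamma(-t)$ is near a point $y\in[u,z]$ with $d(u,y)=L-t+O(B)$.
Similarly $\gamma(t)$ is near a point of $[gu,z]$ at distance
$L-t+O(B)$ from $gu$. This point is near $gy$, since $[gu,z]$ and
$g[u,z]$ fellow travel.
\end{proof}

The next lemma is a standard consequence of acylindricity. The commutator
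argument appears, for example, in \cite{fujiwara}.

\begin{lemma}\label{lemma:segment}
There are positive constants $\e_0,\ell_0,C$ with the following property.
If $d(u,v)=\ell\ge\ell_0$, then for any points $u',v'$, the elements $g$
with $d(gu,u')\le\e_0\ell$ and $d(gv,v')\le\e_0\ell$ are covered by $C$
elementary cosets.
\end{lemma}

\begin{proof}
After a translation, it suffices to cover the set $F$ of elements which
move $u$ and $v$ by at most $2\e_0\ell$. Let $\gamma(t)$,
$0\le t\le\ell$, parameterize $[u,v]$. Suppose that $\ell$ is large and
$f$ moves $u$ and $v$ by at most $\ell/100$. As quadrilaterals are thin,
there is a number $t_f$ with $|t_f|\le\ell/50$ such that
\[ d(f\gamma(t),\gamma(t+t_f))\le D
   \qquad\text{for }\ell/10\le t\le9\ell/10, \]
where $D$ depends only on $\delta$. So the commutator of two such
elements moves $\gamma(\ell/3)$ and $\gamma(2\ell/3)$ by at most $4D$.
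By acylindricity there are at most $N_0$ such commutators, for a constant
$N_0$. Let $\e_0=1/(200N_0)$.

Suppose $F$ contains a pseudo-Anosov element $f$, and let $h\in F$. Two
of the commutators $[f^i,h]$, $0\le i\le N_0$, are equal. So $h$ commutes
with a non-trivial power of $f$, and $F\subset E(f)$.

Otherwise every $f\in F$ has $\tau(f)\le B_0$. By Lemma \ref{lemma:fold},
applied at $\gamma(\ell/2)$, the element $f$ moves $\gamma(\ell/2+t_f/2)$
a bounded distance. So $t_f$ is bounded, and acylindricity bounds $|F|$.
\end{proof}

\begin{lemma}\label{lemma:tube}
There are constants $0<\e<1$ and $C$ such that if $d(u,v)\ge B/\e$, then
\[ F(u,v)=\{h\in G\mid\tau(h)\le B,\ d(hu,v)\le\e\,d(u,v)\} \]
is covered by $C$ elementary cosets.
\end{lemma}

\begin{proof}
Let $r=d(u,v)$, and let $z$ be the midpoint of $[u,v]$. For
$h\in F(u,v)$, the midpoint of $[u,hu]$ is within $\e r+O(1)$ of $z$. By
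Lemma \ref{lemma:fold}, $d(hz,z)\le2\e r+O(B)=O(\e r)$. For small $\e$
we may apply Lemma \ref{lemma:segment} to the points $u,z$, with
approximate images $v,z$.
\end{proof}

\subsection{Short lists of points}

The first lemma is a coarse version of a hub labelling, in the sense of
\cite{chkz}. For trees it follows by repeatedly cutting at a centroid.
Approximating by a tree would introduce an error of order $\log N$,
whereas we need a bounded error. We instead insert the points in a random
order, and use backwards analysis \cite{seidel}.

\begin{lemma}\label{lemma:hubs}
Let $P$ be a set of at most $N$ curves, where $N\ge2$. There are sets
$L(u)$, $u\in P$, each consisting of at most $C\log N$ curves $c(w,z)$
with $w,z\in P$, such that for all $u,v\in P$ some point of $[u,v]$ lies
within distance $C$ of both $L(u)$ and $L(v)$.
\end{lemma}

\begin{proof}
Let $R\subset P$ be non-empty, and let $u\in P$. Let $w\in R$ maximize
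$(u\cdot w)$, and put $t=(u\cdot w)$. Let $z^-\in R$ maximize
$(w\cdot z)$ subject to $(w\cdot z)<t$, and let $z^+\in R$ minimize it
subject to $(w\cdot z)>t$. Ties are broken by a fixed order on $P$. Set
\[ L_R(u)=\{c(w,u),\ c(w,z^-),\ c(w,z^+)\}, \]
omitting any term which is not defined. Given an enumeration of $P$, let
$L(u)$ be the union of the $L_R(u)$ over its initial segments $R$.

Choose the enumeration uniformly at random, and delete its terms starting
from the last. When $j$ terms remain, the next one deleted is uniform
among them, and $L_R(u)$ can change only if it is $w$, $z^-$ or $z^+$.
So the number $n_u$ of changes satisfies
$\E\,2^{n_u}\le\prod_{j\le N}(1+3/j)\le4N^3$. Summing over $u$, some
enumeration has $2^{n_u}\le4N^4$ for all $u$. This gives the bound on
$|L(u)|$.

Now fix $u,v\in P$, and let $t_0=(u\cdot v)$. Let $y$ be the first term
with $\max\{(u\cdot y),(v\cdot y)\}\ge t_0$. By symmetry we may assume
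that $t_1=(u\cdot y)\ge(v\cdot y)$. Then $t_1\ge t_0$ and
$|(v\cdot y)-t_0|\le\delta$. Let $I=[t_0-10\delta,t_1+10\delta]$. For
$s\in I$, let $y(s)$ be the point of $[o,y]$ whose distance from $o$ is
closest to $s$. It lies within bounded distance of $[u,v]$. Say that $u$
\emph{lists} $s$ if $L(u)$ comes within bounded distance of $y(s)$. We
need some $s\in I$ listed by both $u$ and $v$.

Consider the initial segment ending with $y$. The curves $c(w,u)$ and
$c(w,v)$ for the respective maximizers $w$ show that $u$ lists $t_1$ and
$v$ lists $t_0$. So we may assume $t_1>t_0+30\delta$. Every earlier term
$z$ has $(u\cdot z)<t_0$, and so $(y\cdot z)<t_0+\delta$. If some
earlier term has $(y\cdot z)\in I$, then $c(y,z^-)$ shows that $u$ lists
$t_0$, and we are done.

Otherwise let $y'$ be the first term with $s=(y\cdot y')\in I$. Such a
term exists, since $(y\cdot u)\in I$. Let $R$ be the initial segment
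ending with $y'$. It contains $y$. Each $z\in R$ other than $y'$ is
either \emph{low}, with $(y\cdot z)<t_0-10\delta$, or \emph{high}, with
$(y\cdot z)>t_1+10\delta$. We show that both $v$ and $u$ list $s$.

For $v$ we may assume $s\ge t_0+10\delta$. Then $(v\cdot z)<t_0-9\delta$
for low $z$, and $|(v\cdot z)-t_0|\le2\delta$ for all other $z\in R$. So
the maximizer $w$ for $v$ is not low, and $|t-t_0|\le2\delta$. For low
$z$ we have $(w\cdot z)<t_0-9\delta<t$. For all other $z$ we have
$(w\cdot z)\ge s-\delta>t$. One of $(w\cdot y)$ and $(w\cdot y')$ is at
most $s+\delta$. Therefore $|(w\cdot z^+)-s|\le\delta$. As
$(w\cdot y)\ge s$, the curve $c(w,z^+)$ shows that $v$ lists $s$.

For $u$ we may assume $s\le t_1-10\delta$. Then $y$ is high, and
$(u\cdot z)\le s+\delta$ if $z$ is not high. So the maximizer $w$ for $u$
is high, and $t_1\le t\le t_1+\delta$. For high $z$ we have
$(w\cdot z)>t_1+9\delta>t$. For all other $z$, the product $(w\cdot z)$ is
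within $\delta$ of $(y\cdot z)$. Therefore $|(w\cdot z^-)-s|\le\delta$,
and $u$ lists $s$.
\end{proof}

A set of $k$ points has about $k^2$ pairs, but only $O(k)$ combinations
of a location and a scale at which a pair occurs. This familiar principle
underlies well-separated pair decompositions \cite{ck}, and will save us
a second logarithm.

\begin{lemma}\label{lemma:nets}
Let $\lambda\ge4$, and let $M$ be a finite set of curves. There is a set
of at most $C_\lambda|M|$ pairs $(m,j)$, called \emph{probes}, with
$m\in M$ and $j\ge0$ an integer, with the following property. If
$u,u'\in M$, $j\ge 0$ and $5\cdot2^j\le d(u,u')\le6\lambda2^j$, then there
is a probe $(m,j)$ with $d(u,m)\le2\cdot2^j$.
\end{lemma}

\begin{proof}
Let $M_0=M$, and let $M_j$ be a maximal subset of $M_{j-1}$ whose points
are at least $2^j$ apart. Every point of $M$ is within $2\cdot2^j$ of
$M_j$. Call $(m,j)$ a probe if $m\in M_j$, and some other point of $M_j$
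lies within $7\lambda2^j$ of $m$. The stated property follows by
approximating $u$ and $u'$ by points of $M_j$.

Choose $i$ with $2^i>14\lambda$. If $(m,j)$ is a probe with
$m\in M_{j+i}$, then the other point lies in $M_j\setminus M_{j+i}$, and
distinct such $m$ give distinct other points. So there are at most
$2(|M_j|-|M_{j+i}|)$ probes for each $j$, and at most $2i|M|$ in total.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:top}}

We may assume that $A=A^{-1}$. Apply Lemma \ref{lemma:hubs} to $P=Ao$,
and put
\[ o_a=a^{-1}o,\qquad L_a=L(o_a),\qquad M_a=L(o_a)\cup a^{-1}L(ao). \]
Fix an integer $\lambda\ge21/\e$, with $\e$ as in Lemma \ref{lemma:tube}.
We will choose a large constant $R$, and then a larger constant $R'$.
To each $a\in A$ we associate the following subsets $F$ of $G$.
\begin{itemize}
\item[(I)] For $p\in L_a$, let $z$ be a center of the triangle with
vertices $o,o_a,p$. Let $z'$ be the point of $[z,o]$ at distance $RB$
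from $z$, if there is one. Take the set of elements moving $z$ and $z'$
by at most $\e_0RB$.
\item[(II)] For each probe $(m,j)$ of $M_a$, take the sets $F(m,v)$,
where $v\in[m,o_a]$, and $d(m,v)$ is a multiple of $2^j$ between $B/\e$
and $5\lambda2^j$.
\end{itemize}
There are $O(\log N)$ of these sets. By Lemmas \ref{lemma:segment} and
\ref{lemma:tube}, each is covered by boundedly many elementary cosets.
Put cosets covering $aF$ and $aF^{-1}$ on the list of $a$. Finally, add
to this list the inverses of the cosets just listed for $a^{-1}$.

Suppose $g=a^{-1}b$ has $\tau(g)\le B$. Note that $go_b=o_a$. Let
$p\in[o_b,o_a]$ and $p'\in[ao,bo]$ be the points given by Lemma
\ref{lemma:hubs}. Put $\alpha=a^{-1}p'$ and $\beta=b^{-1}p'$, so that
$\alpha=g\beta$. The points $p$ and $\alpha$ are within bounded distance
of $M_a$, and $p$ and $\beta$ are within bounded distance of $M_b$.

Let $x$ be the midpoint of $[o_b,o_a]$, and let $x'$ be the midpoint of
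the geodesic $a^{-1}[ao,bo]$ from $o$ to $go$. By Lemma \ref{lemma:fold},
$gx\approx x$ and $gx'\approx x'$. Put
\[ r=d(p,x),\qquad r'=d(\alpha,x'),\qquad s=d(x,x'). \]
There are two symmetries, both of which preserve conclusion (1).
Replacing $a$ and $b$ by their inverses exchanges $r$ and $r'$, and
preserves $s$. Exchanging $a$ and $b$ preserves $r$ and $r'$, and changes
$s$ by $O(B)$. By the second symmetry we may always assume that $p$ lies
between $x$ and $o_a$.

\medskip\noindent\emph{Case 1: $r\le R'B$.} Then $gp\approx p$, and
conclusion (2) holds.

\medskip\noindent\emph{Case 2: $s\ge2RB$.} In this case $g$ almost fixes
a long segment. By Lemma \ref{lemma:fold}(1), the point $x'$ is near
$[x,o]$, and $x$ is near both $[x',o_a]$ and $[x',o_b]$. If $R$ is large,
hyperbolicity implies that $x$ is near both $[o,o_a]$ and $[o,o_b]$. So
$x$ is near the center of the triangle $o,o_b,o_a$, and hence near the
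center of the triangle $o,o_b,p$. As $g$ moves $x$ and $x'$ by $O(B)$, it
moves every point of $[x,x']$ by $O(B)$. Therefore it moves one of the
pairs $z,z'$ constructed for $b$ in (I) by $O(B)$. The implied constants
do not depend on $R$, so for large $R$ the element $g$ lies in the
corresponding set $F$. As $a=bg^{-1}$, conclusion (1) holds.

\medskip\noindent\emph{Case 3: $r>R'B$ and $s<2RB$.} In this case we
find a long fold. Now that $R$ is fixed, $x\approx x'$. Using the
symmetries, we may assume that $r\ge r'$. Choose $j$ with
$\lambda2^j\le r<2\lambda2^j$. By taking $R'$ large, we ensure that every
error $O(B)$ below is less than $2^j$, and that $2^j\ge B$.

Let $h=g^{-1}$. By Lemma \ref{lemma:fold}(2), $hp$ is near the point of
$[p,o_b]$ at distance $2r$ from $p$. Applying $g$, we see that $h(gp)$ is
near the point of $g[p,o_b]$ at distance $2r$ from $gp$, and this
geodesic ends at $o_a$. So for both choices $(e,y)=(b,p)$ and
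$(e,y)=(a,gp)$,
\begin{equation}\label{eq:fold}
hy\text{ is near }[y,o_e],\qquad d(y,hy)=2r+O(B).
\end{equation}

Both $\alpha$ and $\beta$ are within $2r+O(B)$ of $p$. If
$d(\beta,p)\ge6\cdot2^j$, take $(e,y)=(b,p)$, and consider points of
$M_b$ close to $p$ and $\beta$. Otherwise $d(\alpha,gp)<6\cdot2^j$. Then
take $(e,y)=(a,gp)$, and consider points of $M_a$ close to $\alpha$ and
$p$. In either case we have two points of $M_e$ whose distance lies
between $5\cdot2^j$ and $3r$, the first of which is within $7\cdot2^j$ of
$y$. So $M_e$ has a probe $(m,j)$ with $d(m,y)\le9\cdot2^j$.

By \eqref{eq:fold} and thin triangles, $hy$ is within $10\cdot2^j$ of
$[m,o_e]$. So it is within $11\cdot2^j$ of a point $v\in[m,o_e]$ whose
distance from $m$ is a multiple of $2^j$. Then
$|d(m,v)-2r|\le21\cdot2^j$, which gives
$\lambda2^j\le d(m,v)\le5\lambda2^j$. Furthermore
\[ d(hm,v)\le20\cdot2^j\le\e\,d(m,v). \]
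Thus $h$ lies in a set of type (II) for $e$. As $a=bh$ and $b=ah^{-1}$,
conclusion (1) holds. \qed

\section{Reducible and periodic elements}\label{section:reducible}

For elements which are not pseudo-Anosov, we can remove the second
alternative from Theorem \ref{theorem:top}.

\begin{theorem}\label{theorem:lists}
There is a constant $C$ with the following property. Let $N\ge2$, and let
$A\subset G$ have at most $N$ elements. Then each element of $A$ can be
given a list of at most $C\log N$ elementary cosets, so that if
$a,b\in A$ and $a^{-1}b$ is not pseudo-Anosov, then one of $a$ and $b$
lies in a coset on the list of the other.
\end{theorem}

We will add boundedly many cosets to the list of $b$ for each curve in
$L_b$. The first step is to replace an almost fixed curve by an invariant
cluster.

\begin{lemma}\label{lemma:cluster}
For every $D$ there is $D'$ such that, if $g$ is not pseudo-Anosov and
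$d(p,gp)\le D$, then $g$ preserves a cluster in the ball of radius $D'$
about $p$.
\end{lemma}

\begin{proof}
Suppose $g$ has infinite order. By \cite[Lemma 3.4]{maher}, its canonical
reduction system is within $Cd(p,gp)+3$ of $p$.

Suppose $g$ is periodic. After conjugating, we may assume that $p$ is
within bounded distance of $o$, so that $d(o,go)$ is bounded in terms of
$D$. Then $g=wfw^{-1}$ for one of the finitely many representatives $f$
used to define $m_0$. By \cite[Theorem 3.1]{maher}, conjugate elements
have a conjugator whose relative length is linearly bounded in terms of
theirs. So we may assume $d(o,wo)$ is bounded in terms of $D$, and take
the cluster $w\langle f\rangle o$.
\end{proof}

Let $\s$ be a cluster, and let $V$ and $Y$ be proper domains cut by $\s$.
We say that $Y$ \emph{precedes} $V$ if either $V$ is nested in $Y$, or
they overlap and $d_V(\s,\d Y)>4K$. For overlapping domains this is the
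time order of \cite{mm2,bkmm} along a path ending at $\s$.

\begin{lemma}\label{lemma:first}
Suppose $g\s=\s$, and let $U$ be a non-empty finite set of proper domains
cut by $\s$. Then some $W\in U$ is not preceded by any member of
$U^*=\bigcup_{i\in\mathbb Z}g^iU$.
\end{lemma}

\begin{proof}
A \emph{chain} is a sequence $W_0,\ldots,W_n$ of domains cut by $\s$, in
which consecutive terms overlap and $d_{W_i}(\s,\d W_{i-1})>3K$. We claim
that for $i\ge1$, the multicurve $\d W_0$ cuts $W_i$, and
$d_{W_i}(\s,\d W_0)>2K$. This holds for $i=1$. Suppose it holds for $i$.
By (P2), $d_{W_i}(\s,\d W_{i+1})\le K$, so
$d_{W_i}(\d W_0,\d W_{i+1})>K$. By (P2) again, $\d W_0$ cuts $W_{i+1}$,
and $d_{W_{i+1}}(\d W_0,\d W_i)\le K$. This gives the claim for $i+1$.

No domain is cut by its own boundary, so applying the claim to subchains
shows that the terms of a chain are distinct. By (P4), the chains starting
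at a given domain therefore have a greatest length, which we call its
\emph{height}. Height is invariant under $g$.

Call a member of $U^*$ maximal if it is not nested in another member.
Choose a maximal $W$ of greatest height. We may take $W\in U$. Suppose
that $V\in U^*$ precedes $W$. Then they overlap, and $d_W(\s,\d V)>4K$.
Let $V'$ be a maximal member of $U^*$ such that $V$ is equal to or nested
in $V'$. As $\d W$ cuts $V$, it cuts $V'$, and as $W$ is maximal, $W$
overlaps $V'$. The union $\d V\cup\d V'$ is a multicurve, so
$d_W(\s,\d V')>3K$ by (P1). Hence $V'$ has greater height than $W$, a
contradiction.
\end{proof}

For $b\in G$, let $U_b(\s)$ be the set of proper domains $W$ cut by $\s$
such that
\[ d_W(\s,m_0)>5K\qquad\text{and}\qquad d_W(\s,b^{-1}m_0)>5K. \]
It is finite by (P4).

\begin{lemma}\label{lemma:few}
Fix $b\in G$, and a ball of radius $\rho$ in the curve graph. Each of the
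following sets has size bounded in terms of $\rho$ and $\S$ only.
\begin{enumerate}
\item The set of clusters $\s$ in the ball with $U_b(\s)=\varnothing$.
\item The set of proper domains $V$, with $\d V$ in the ball, for which
there is a cluster $\s$ cutting $V$ such that
\begin{itemize}
\item[(a)] $d_V(\s,m)>5K$ for $m=m_0$ or for $m=b^{-1}m_0$,
\item[(b)] $d_Y(\s,\d V)\le6K$ whenever $V$ is nested in a proper domain
$Y$,
\item[(c)] no member of $U_b(\s)$ precedes $V$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (P5) with $l=\max\{22K,2\rho\}$ to a sufficiently large set of
clusters in the ball. The resulting domain $Y$ is proper. In $d_Y$, each
of $m_0$ and $b^{-1}m_0$ is within $11K$ of at most one of the three
clusters. So one of the clusters, $\nu$ say, satisfies
\begin{equation}\label{eq:far}
d_Y(\nu,m_0)>11K\qquad\text{and}\qquad d_Y(\nu,b^{-1}m_0)>11K.
\end{equation}
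Then $Y\in U_b(\nu)$, which proves (1).

If the set in (2) were sufficiently large, we would obtain \eqref{eq:far}
with $\nu=\d V$ for one of its members $V$. Let $\s$ and $m$ be as in
(a)--(c). If $V$ is nested in $Y$, then $Y$ precedes $V$, and
$Y\in U_b(\s)$ by (b) and \eqref{eq:far}. This contradicts (c). Otherwise
$V$ overlaps $Y$. By \eqref{eq:far} and (P2), $d_V(m,\d Y)\le K$. So
$d_V(\s,\d Y)>4K$ by (a), and $Y$ precedes $V$. By (P2), $\s$ cuts $Y$
and $d_Y(\s,\d V)\le K$. So again $Y\in U_b(\s)$, contradicting (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:lists}]
Start with the lists from Theorem \ref{theorem:top} for $B=B_0$. Suppose
that $g=a^{-1}b$ is not pseudo-Anosov, and that conclusion (2) holds,
with curves $p_a$ and $p_b$. By Lemma \ref{lemma:cluster}, $g$ preserves a
cluster $\s$ within bounded distance of both. We show that, possibly
after exchanging $a$ and $b$, the element $g^{-1}$ lies in one of
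boundedly many elementary cosets determined by $b$ and $p_b$ alone. As
$a=bg^{-1}$, this proves the theorem.

If $U_b(\s)$ is empty, then by Lemma \ref{lemma:few}(1) there are
boundedly many possibilities for $\s$, and $g^{-1}$ lies in its
stabilizer.

Otherwise apply Lemma \ref{lemma:first} to $U=U_a(\s)\cup U_b(\s)$. By
symmetry we may assume that the resulting domain $W$ lies in $U_a(\s)$.
Let $V=g^{-1}W$. We check that both $W$ and $V$ satisfy (a)--(c) for $b$
and $\s$. Since $g^{-1}a^{-1}=b^{-1}$, we have
\begin{equation}\label{eq:roots}
d_W(\s,m_0)>5K,\qquad d_V(\s,b^{-1}m_0)=d_W(\s,a^{-1}m_0)>5K,
\end{equation}
which gives (a). Suppose that $W$ is nested in a proper domain $Y$ with
$d_Y(\s,\d W)>6K$. Then (P3), applied with $\s'=m_0$ and
$\s'=a^{-1}m_0$, shows that $Y\in U_a(\s)$, contrary to the choice of
$W$. So (b) holds for $W$, and hence for $V$, as $g\s=\s$. Finally, if
$Y\in U_b(\s)$ preceded $W$ or $V$, then $Y$ or $gY$ would precede $W$.
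This gives (c).

Let $\rho$ be a large constant. Suppose $\d W$ and $\d V$ lie in the ball
of radius $\rho$ about $p_b$. By Lemma \ref{lemma:few}(2) there are
boundedly many possibilities for the pair $(W,V)$. For each pair, the
elements taking $W$ to $V$ form an elementary coset, as required.

Otherwise both boundaries are at distance at least $\rho-O(1)$ from $\s$,
since they are equally far from it. By \eqref{eq:roots} and (P3),
$[p_b,o]$ passes within bounded distance of $\d W$, and $[p_b,b^{-1}o]$
passes within bounded distance of $\d V$. Let $u$ and $u'$ be the points
at distance $\rho/2$ from $p_b$ on these two geodesics. The element
$g^{-1}$ takes a geodesic from $\s$ to $\d W$ to a geodesic from $\s$ to
$\d V$. So $d(g^{-1}p_b,p_b)$ and $d(g^{-1}u,u')$ are bounded
independently of $\rho$. The points $u$ and $u'$ are determined by $b$
and $p_b$, so for large $\rho$ Lemma \ref{lemma:segment} provides the
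required cosets.
\end{proof}

\section{Random products}\label{section:random}

We first deduce the upper bounds for two factors, then show that the bound
in Theorem \ref{theorem:main} is attained, and finally consider random
walks.

\subsection{Two independent factors}

We prove Theorem \ref{theorem:length} and the upper bound in Theorem
\ref{theorem:main} together. The lists will depend on a random sample, so
we need to know that no elementary coset contains too much of the sample.
For this we use Lemma \ref{lemma:compress} as a sample compression scheme
\cite{fw}.

Let $N=\lceil q^{-2}\rceil$. Let $a_1,\ldots,a_{2N}$ be independent, the
first $N$ distributed as $X^{-1}$ and the others as $Y$. By a \emph{test
set} we mean a coset $T(a_{i_1},\ldots,a_{i_k})$ as in Lemma
\ref{lemma:compress}. For Theorem \ref{theorem:length} we also include
the sets
\[ \{g\in G\mid d(a_ip,gp)\le CB\},\qquad
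   p=c(a_j^{\pm1}o,a_l^{\pm1}o), \]
where $C$ is the constant of Theorem \ref{theorem:top}.

There are at most $5(2N)^k$ test sets, each determined by at most $k$
terms of the sample. Conditional on these terms, each other term lies in
the set with probability at most $q$, independently. By the Chernoff
bound, the probability that more than $12qN$ of them do so is at most
$2^{-12qN}\le2^{-12/q}$. So outside an event of probability
$5(2N)^k2^{-12/q}=O(q)$, every test set contains $O(qN)$ terms, counted
with multiplicity. By Lemma \ref{lemma:compress}, so does every
elementary coset.

Call a pair $(i,j)$ with $i\le N<j$ \emph{bad} if $a_i^{-1}a_j$ is not
pseudo-Anosov, or, for Theorem \ref{theorem:length}, if
$\tau(a_i^{-1}a_j)\le B$. Apply Theorem \ref{theorem:lists}, respectively
Theorem \ref{theorem:top}, to the set of sampled elements. Each term is
given $O(\log 2N)$ elementary cosets or test sets, and in every bad pair
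one term lies in a set given to the other. So outside the exceptional
event there are $O(qN^2\log2N)$ bad pairs. The expected number of bad
pairs is $N^2$ times the probability we wish to bound. This probability
is therefore $O(q\log2N)+O(q)=O(q\log(2/q))$. \qed

\subsection{The bound is optimal}

Let $s$ and $t$ be the Dehn twists in two filling curves with intersection
number at least three. By Thurston's construction \cite{thurston}, they
generate a free group $F$ which embeds discretely in
$PSL(2,\mathbb R)$, and the hyperbolic elements are pseudo-Anosov. An
elementary subgroup of $F$ is thus virtually cyclic or has no hyperbolic
elements. In both cases it is cyclic. Let
\[ A=\{st^{e_1}st^{e_2}\cdots st^{e_n}\mid e_i\in\{1,2\}\}. \]

We claim that an elementary coset contains at most five elements of $A$.
Suppose that six elements of $A$ have the form $h^ia$, where $h,a\in F$.
In the Cayley tree of $F$ they project to distinct points on the axis of
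$h$. Three of them project strictly to the same side of the projection of
the identity. These three have reduced words $uv$, $uw^jv$ and $uw^{l}v$,
with $w$ non-empty and $0<j<l$. Each is a positive word with exactly $n$
letters $s$, so $w$ is a power of $t$. But then the third word begins
with $t$ or contains $t^3$, a contradiction.

Let $X^{-1}$ and $Y$ be independent and uniform on $A$. Then
$Q(X),Q(Y)\le5\cdot2^{-n}$. If $a,b\in A$ differ in exactly one exponent,
then $a^{-1}b$ is conjugate to $t^{\pm1}$. So $XY$ is reducible with
probability at least $n2^{-n}$. Taking the least $n$ with
$5\cdot2^{-n}\le q$, this is at least $\frac{1}{10}q\log_2(5/q)$. The
proof of Theorem \ref{theorem:main} is now complete. \qed

\medskip
The number of factors is also optimal. No three of the Dehn twists
$s^its^{-i}$ lie in an elementary coset, as they belong to a free basis
of a subgroup of $F$. So a single random element can have arbitrarily
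small concentration and never be pseudo-Anosov.

\subsection{Random walks}

To apply Theorem \ref{theorem:length} we need to bound $Q$ and $Q_R$ for
long products. The first bound comes from a uniform spectral gap for
quasi-regular representations, as in \cite{bb} for linear groups.

\begin{proposition}\label{prop:cosets}
There is a constant $c>0$ such that, for independent $s_1,\ldots,s_n$,
\[ Q(s_1\cdots s_n)\le\exp\Big(-c\sum_i\big(1-Q(s_i)\big)\Big). \]
\end{proposition}

\begin{proof}
Let $H$ be elementary, and let $f\in\ell^2(G/H)$ be a unit vector. A free
group as in Proposition \ref{prop:free} acts on $G/H$ with cyclic
stabilizers. So its representation on $\ell^2(G/H)$ is weakly contained in
the regular representation, and by Kesten \cite{kesten} the average of
its two generators and their inverses has norm at most $\sqrt3/2$. Hence
one of the generators moves $f$ by more than $1/2$. It follows that the
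elements $g$ with $\|gf-f\|\le1/(2L)$ generate an elementary subgroup
$H_f$.

Let $s$ and $s'$ be independent copies of a random element. Then
\[ \|\E\,sf\|^2=1-\tfrac12\E\|sf-s'f\|^2
   \le1-\frac{\P(s^{-1}s'\notin H_f)}{8L^2}\le1-\frac{1-Q(s)}{8L^2}. \]
So the operator $f\mapsto\E\,sf$ has norm at most
$\exp(-(1-Q(s))/(16L^2))$. The probability $\P(s_1\cdots s_n\in gH)$ is a
matrix coefficient of the product of these operators.
\end{proof}

Balls in the curve graph are infinite, so the second bound is not
immediate. We show that intersecting many translates of a ball produces
simpler sets, and use one factor for each simplification.

\begin{proposition}\label{prop:balls}
For every integer $R\ge0$ there are positive constants $k,c,C$, depending
only on $R$ and $\S$, such that if $X_1,\ldots,X_k$ are independent and
each $Q(X_i)\le q\le 1$, then $Q_R(X_1\cdots X_k)\le Cq^c$.
\end{proposition}

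\begin{proof}
Consider the sets $N_r(Z)$ of curves within distance $r$ of $Z$, where
$r\ge0$ is an integer, $Z=E^\perp$, and $E$ and $Z$ are non-empty. Give
such a set the \emph{rank} $rk_0+n(Z)$, where $1\le n(Z)\le k_0$ is the
greatest number of terms in a strictly decreasing chain of non-empty sets
$E^\perp$ starting with $Z$. The ball of radius $R$ about a curve $y$ lies
in $N_R(\{y\}^\perp)$, which has rank at most $k=(R+1)k_0$.

We claim that there is $t$ such that, if $r\le R$ and $Z_1,\ldots,Z_t$
are translates of $Z$ with distinct multicurves $\d Z_i$, then
$\bigcap_iN_r(Z_i)$ is covered by at most three sets of smaller rank. By
(P5) and (P1), after renumbering there are a domain $W$ and curves
$c_1\in\d Z_1$ and $c_2\in\d Z_2$, both cutting $W$, with
$d_W(c_1,c_2)>(2r+2)K$. Let $u$ lie in the intersection, and choose
$z_i\in Z_i$ within $r$ of $u$. There is a path
$c_1,z_1,\ldots,u,\ldots,z_2,c_2$ with at most $2r+2$ steps. By (P1), one
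of its vertices does not cut $W$. The curves which do not cut $W$ form a
set $Z'$ of the form $E^\perp$, and
\[ u\in N_r(Z_1\cap Z')\cup N_r(Z_2\cap Z')\cup N_{r-1}(Z'), \]
where empty terms are omitted, as is the last term when $r=0$. As
$c_i\in Z_i\setminus Z'$, these sets have smaller rank. This proves the
claim.

Let $p_m$ be the supremum of $\P(X_1\cdots X_mx\in S)$ over curves $x$,
sets $S$ of rank at most $m$, and independent $X_i$ with $Q(X_i)\le q$.
Put $p_0=0$. Given such data with $1\le m\le k$ and $S=N_r(Z)$, let
$u=X_2\cdots X_mx$, and let $g_1,\ldots,g_t$ be copies of $X_1$,
independent of each other and of $u$. Two of the multicurves
$g_i^{-1}\d Z$ coincide with probability at most $t^2q$. By Jensen's
inequality and the claim,
\[ \P(X_1u\in S)^t\le\P\Big(u\in\bigcap_ig_i^{-1}S\Big)
   \le t^2q+3p_{m-1}. \]
So $p_m^t\le t^2q+3p_{m-1}$, and the result follows by induction.
\end{proof}

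\begin{proof}[Proof of Theorem \ref{theorem:walk}]
We may assume $B\ge1$. Let $R=\lceil CB\rceil$, with $C$ as in Theorem
\ref{theorem:length}, and take $k$ from Proposition \ref{prop:balls}. Let
$\theta=\sum_i(1-Q(s_i))$. Each summand is at most one, so we may divide
the steps into $2k$ consecutive blocks, each contributing at least
$\theta/(2k)-1$ to the sum. By Proposition \ref{prop:cosets}, the product
over each block has concentration at most $Ce^{-c\theta}$. Let $X$ be the
product of the first $k$ blocks, and $Y$ the product of the others. By
Proposition \ref{prop:balls}, after changing the constants, $Q$ and $Q_R$
of both $X$ and $Y$ are at most $Ce^{-c\theta}$. The result now follows
from Theorem \ref{theorem:length}.
\end{proof}

It remains to recover Maher's theorem. Suppose that the steps are
identically distributed, and their support $S$ generates a non-elementary
subgroup. It suffices to find $k$ with $Q(w_k)<1$, for then we may apply
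Theorem \ref{theorem:walk} to blocks of $k$ steps.

Let $H_k$ be generated by the elements $u^{-1}v$ with $u,v\in S^k$, and
fix $s\in S$. Both $H_k$ and $s^{-1}H_ks$ lie in $H_{k+1}$. Hence
$H=\bigcup_{j,k\ge1}s^jH_ks^{-j}$ is a directed union, and is a normal
subgroup of $\langle S\rangle$ with cyclic quotient. Suppose every $H_k$
is elementary, so that $H$ is elementary. If $H$ is finite, then
$\langle S\rangle$ is virtually cyclic. If $H$ is infinite, then
$\langle S\rangle$ preserves its canonical reduction system or its pair
of invariant laminations. Neither is possible, so some $H_k$ is
non-elementary. Then some finite subset of $S^k$ lies in no elementary
coset, and so $Q(w_k)<1$.

\begin{thebibliography}{BKMM}

\bibitem[BB]{bb} O. Becker and E. Breuillard, \emph{Uniform spectral
gaps, non-abelian Littlewood--Offord and anti-concentration for random
walks}, arXiv:2512.15364.

\bibitem[Be]{behrstock} J. Behrstock, \emph{Asymptotic geometry of the
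mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BKMM]{bkmm} J. Behrstock, B. Kleiner, Y. Minsky and L. Mosher,
\emph{Geometry and rigidity of mapping class groups}, Geom. Topol. 16
(2012).

\bibitem[BMSS]{bmss} A. Boulanger, P. Mathieu, C. Sert and A. Sisto,
\emph{Large deviations for random walks on Gromov-hyperbolic spaces},
arXiv:2008.02709.

\bibitem[Bo]{bowditch} B. Bowditch, \emph{Tight geodesics in the curve
complex}, Invent. Math. 171 (2008).

\bibitem[CK]{ck} P. Callahan and S. R. Kosaraju, \emph{A decomposition of
multidimensional point sets with applications to $k$-nearest-neighbors
and $n$-body potential fields}, J. ACM 42 (1995).

\bibitem[Ch]{choi} I. Choi, \emph{Random walks and contracting elements
II: Translation length and quasi-isometric embedding}, arXiv:2212.12119.

\bibitem[CHKZ]{chkz} E. Cohen, E. Halperin, H. Kaplan and U. Zwick,
\emph{Reachability and distance queries via 2-hop labels}, SIAM J.
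Comput. 32 (2003).

\bibitem[DY]{dy} L. Ding and W. Yang, \emph{Growth gaps and exponential
genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

\bibitem[FW]{fw} S. Floyd and M. Warmuth, \emph{Sample compression,
learnability, and the Vapnik--Chervonenkis dimension}, Machine Learning
21 (1995).

\bibitem[Fu]{fujiwara} K. Fujiwara, \emph{Subgroups generated by two
pseudo-Anosov elements in a mapping class group. II. Uniform bound on
exponents}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[Go]{gouezel} S. Gou\"ezel, \emph{Exponential bounds for random
walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4
(2022).

\bibitem[Iv]{ivanov} N. Ivanov, \emph{Subgroups of Teichm\"uller modular
groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Ke]{kesten} H. Kesten, \emph{Symmetric random walks on groups},
Trans. Amer. Math. Soc. 92 (1959).

\bibitem[Ko]{kowalski} E. Kowalski, \emph{The large sieve and its
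applications}, Cambridge University Press, 2008.

\bibitem[Ma1]{maher} J. Maher, \emph{Random walks on the mapping class
group}, Duke Math. J. 156 (2011); arXiv:math/0604433.

\bibitem[Ma2]{maher2} J. Maher, \emph{Exponential decay in the mapping
class group}, J. Lond. Math. Soc. 86 (2012).

\bibitem[MT]{mt} J. Maher and G. Tiozzo, \emph{Random walks on weakly
hyperbolic groups}, J. Reine Angew. Math. 742 (2018).

\bibitem[Man]{mangahas} J. Mangahas, \emph{A recipe for short-word
pseudo-Anosovs}, Amer. J. Math. 135 (2013).

\bibitem[MM1]{mm1} H. Masur and Y. Minsky, \emph{Geometry of the complex
of curves I: Hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[MM2]{mm2} H. Masur and Y. Minsky, \emph{Geometry of the complex
of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem[MP]{mp} J. McCarthy and A. Papadopoulos, \emph{Dynamics on
Thurston's sphere of projective measured foliations}, Comment. Math.
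Helv. 64 (1989).

\bibitem[Ri]{rivin} I. Rivin, \emph{Walks on groups, counting reducible
matrices, polynomials, and surface and free group automorphisms}, Duke
Math. J. 142 (2008).

\bibitem[Se]{seidel} R. Seidel, \emph{Backwards analysis of randomized
geometric algorithms}, in New Trends in Discrete and Computational
Geometry, Springer, 1993.

\bibitem[Si]{sisto} A. Sisto, \emph{Contracting elements and random
walks}, J. Reine Angew. Math. 742 (2018).

\bibitem[Th]{thurston} W. Thurston, \emph{On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

\bibitem[Wa]{watanabe} Y. Watanabe, \emph{Uniform local finiteness of the
curve graph via subsurface projections}, arXiv:1312.5040.

\end{thebibliography}

\end{document}
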